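# Coagulation kinetics in a Poisson representation with bounded statistical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson representation replaces the master equations of a coagulating system by rate equations for complex, noisy pseudo-populations. A gauge transformation can stabilise these equations, but it introduces a random weight, and gauges have been chosen and validated numerically for particular models. We construct gauges in which the weighted Poisson distribution is bounded on every realisation of the noise, and prove that the representation is then exact. For a size-independent coagulation rate, we show that the mean square error in the optimised gauge of Burnett and Ford [arXiv:1212.2232] grows exponentially with time. We give a gauge in which no realisation exceeds twelve times the exact mean population, at any time and for any Poisson initial condition. The construction extends to arbitrary size-dependent rates. For Brownian coagulation over a fixed number of half-lives, the sampling error in any probability is bounded independently of the mean number of particles and the number of size classes. For any positive kernel, with the last few mergers simulated directly, it is bounded for all time by a power of the initial population. We also obtain an exact representation, with an explicit error bound, for binary reaction schemes that include fragmentation and sources.

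## I. INTRODUCTION

A suspension of particles coarsens as its members collide and stick together. Smoluchowski's rate equations describe this well while every size class is heavily populated. When some classes contain only a few particles, fluctuations matter and the master equations of Marcus and Lushnikov [1,2] are needed. These are usually too numerous to integrate, and are sampled by Monte Carlo simulation [3].

The Poisson representation of Gardiner and Chaturvedi [4] offers an alternative with one stochastic differential equation (SDE) per size class. For coagulation the noise is imaginary, and trajectories make large excursions in the complex plane. These produce sampling errors, as well as systematic errors from boundary terms neglected in the derivation [5,6]. Drummond [6] showed that the drift can be modified by a gauge transformation if each trajectory carries a compensating weight, and gave numerical evidence that suitable gauges remove the systematic errors. Burnett and Ford [7] tuned such a gauge for the reaction $A+A\to A$. They proposed size-dependent coagulation as the main application of the method, but left that case open.

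The difficulties have persisted. Wiese [8] has described the breakdown of the ungauged equations at finite times. Benitez *et al.* [9] avoid imaginary noise for single-species reactions by passing to a dual process. Anderson *et al.* [10] remark that the Fokker-Planck equation of the representation rests on heuristic steps. In the analogous quantum problem, neural networks are now trained to find gauges that reduce the boundary terms [11]. We know of no proof of exactness, or bound on the sampling error, for a gauged Poisson representation with a general kernel or reaction scheme.

This paper provides both. We choose the gauge so that a norm of the weighted Poisson distribution evolves without noise. This idea is due to Carusotto, Castin and Dalibard [12], who applied it to the Hilbert space norm of a boson system and obtained an error bound exponential in the product of time and particle number. We use instead the total variation norm, which a master equation cannot increase. We then modify the norm so that the loss of particles through coagulation offsets the growth caused by the noise.

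In Section II the gauged equations are set out, together with a criterion for exactness. In Section III we construct gauges for size-independent coagulation, for size-dependent coagulation and for general binary schemes. Their scope is discussed in Section IV, and the longer derivations are given in the Appendices.

## II. MODEL AND REPRESENTATION

### A. Master equations

We consider $d$ species with populations $n=(n_1,\dots,n_d)$ and total $N=\sum_k n_k$, and use multi-index notation such as $z^n=\prod_k z_k^{n_k}$. Reaction $\alpha$ replaces reactants $\nu_\alpha$ by products $\nu'_\alpha$ at the rate $c_\alpha n!/(n-\nu_\alpha)!$. Each reaction has at most two reactants and at most two products. The master equations $dP/dt=LP$ are equivalent to

$$
\frac{\partial G}{\partial t}=\sum_\alpha c_\alpha\left(z^{\nu'_\alpha}-z^{\nu_\alpha}\right)\partial_z^{\nu_\alpha}G, \tag{1}
$$

where $G=\sum_nP(n,t)z^n$. Acting on $e^{\phi\cdot z}$, the operator in Eq. (1) multiplies it by

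$$
H(\phi,z)=\sum_\alpha c_\alpha\phi^{\nu_\alpha}\left(z^{\nu'_\alpha}-z^{\nu_\alpha}\right). \tag{2}
$$

This is at most quadratic in $z$, and we denote its Hessian in $z$ by $D(\phi)$.

For pure coagulation the species are sizes. Each pair of particles of sizes $i$ and $j$ merges at the rate $K_{ij}=K_{ji}\ge0$ into a particle of size $i\circ j=\min(i+j,d)$, so that

$$
H=\tfrac12\sum_{i,j}K_{ij}\phi_i\phi_j\left(z_{i\circ j}-z_iz_j\right). \tag{3}
$$

The cap at size $d$ has no effect if the total mass is at most $d$. The model of Ref. [7] is the case $d=1$, $K_{11}=2\kappa$.

Unless stated otherwise, the initial populations are independent Poisson variables with means $\lambda_k$, and $\lambda=\sum_k\lambda_k>0$. An overline denotes an average over the physical process, and angled brackets an average over the auxiliary noise.

### B. Gauged Poisson representations

A convenient form of Drummond's equations [6] is

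$$
d\phi=\nabla_zH(\phi,\zeta)\,dt+d\eta,\qquad d\ln w=H(\phi,\zeta)\,dt-\zeta\cdot d\phi, \tag{4}
$$

with $\phi_k(0)=\lambda_k$ and $w(0)=e^{-\lambda}$. The complex Ito noise satisfies $d\eta\,d\eta^T=D(\phi)\,dt$, and the vector $\zeta(\phi,t)$ specifies the gauge. Since $H$ equals its second order Taylor expansion about $\zeta$, Ito's lemma gives

$$
d\left(we^{\phi\cdot z}\right)=we^{\phi\cdot z}\left[H(\phi,z)\,dt+(z-\zeta)\cdot d\eta\right]. \tag{5}
$$

The coefficients of $z^n$ form the weighted Poisson distribution

$$
v(n,t)=w\frac{\phi^n}{n!}=\Omega\prod_ke^{-\phi_k}\frac{\phi_k^{n_k}}{n_k!},\qquad \Omega=w\,e^{\sum_k\phi_k}, \tag{6}
$$

and Eq. (5) states that $dv(n)-(Lv)(n)\,dt$ is the increment of a local martingale. Setting every $z_k=1$ gives $d\Omega=\Omega\sum_k(1-\zeta_k)d\eta_k$. Thus $\Omega$ is the usual gauge weight, and $\zeta_k=1$ is the ungauged representation.

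Writing $r_k=|\phi_k|$, the total variation norm is

$$
\|v\|=\sum_n|v(n)|=|w|\,e^{\sum_kr_k}. \tag{7}
$$

If $\|v\|\le B$ on every trajectory, then $\sum_nF(n)v(n)$ has modulus at most $B$ for every observable with $|F|\le1$. Its average over $M$ trajectories therefore has a sampling error of at most $B/\sqrt M$. When the sum is not available in closed form, one may draw a single $n$ with probability $|v(n)|/\|v\|$ and retain the same bound.

### C. Absence of boundary terms

A local martingale need not have a constant mean, so Eq. (5) alone does not establish that $\langle v\rangle=P$. In Appendix A we prove the following criterion. *If there is a constant $C$ such that, with probability one,*

$$
\sum_n(1+N)\,|v(n,t)|\le C\qquad(0\le t\le T), \tag{8}
$$

*then $\langle v(n,t)\rangle=P(n,t)$ for all $n$ and all $t\le T$.*

We shall use two extensions. First, $\phi$ may escape to infinity provided that the sum in Eq. (8) tends to zero as it does so, after which we set $v=0$. Second, for pure coagulation the criterion may be applied to the states with $N\ge p$ alone, for any integer $p$.

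### D. Definite initial populations

A definite initial population $N_0\ge1$ of one species is represented by a contour through the saddle point, as in Ref. [7]. We take $\phi(0)=N_0e^{i\theta}$ with $\theta$ uniform, and $w(0)=N_0!\,\phi(0)^{-N_0}$. Stirling's inequality gives $|w(0)|\le e\sqrt{N_0}\,e^{-N_0}$. The bounds in Sections III C to III E depend only on the initial moduli. They therefore hold with $\lambda_k=N_0$ and an extra factor $e\sqrt{N_0}$ for each species prepared in this way.

## III. GAUGES WITH BOUNDED NOISE

### A. Growth of noise in the optimised gauge

For $A+A\to A$ we write $\phi=re^{i\theta}$ and $a=\phi\zeta$, and Eq. (4) becomes

$$
d\phi=\kappa\phi(\phi-2a)\,dt+i\sqrt{2\kappa}\,\phi\,dW,\qquad d\Omega=i\sqrt{2\kappa}\,(\phi-a)\,\Omega\,dW, \tag{9}
$$

where $W$ is a Wiener process. The gauges of Ref. [7] are $a=(\phi+r+R)/2$, with $R=1$ recommended. In Appendix B we show that this choice gives

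$$
\left\langle|\Omega\phi|^2\right\rangle\ge\frac{\lambda^2e^{\kappa t/2}}{(1+\kappa\lambda t)^2}, \tag{10}
$$

and that the real part of $\Omega\phi$ carries half of this mean square at late times. The quantity being estimated is $\overline N\le\lambda$, so the number of trajectories needed for a given mean square error grows exponentially with time.

### B. A gauge for size-independent coagulation

Consider instead

$$
a=1+\frac r4(1+\cos\theta)^2+\frac{ir}2(1+\cos\theta)\sin\theta. \tag{11}
$$

Near the positive real axis this gives $a=1+\phi+O(r\theta^2)$, so that a large population follows almost ungauged dynamics. At small $r$ it approaches the choice $R=2$, which Burnett and Ford noticed would suppress the late-time noise in $\Omega\phi$.

*In the gauge (11) the representation is exact at all times, and with probability one*

$$
|\Omega\phi|\le\frac{3\lambda}{1+\frac12\lambda(1-e^{-\kappa t})}\le12\,\overline N(t) \tag{12}
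$$

*for every $\lambda>0$ and $t\ge0$.*

The proof is in Appendix B. The relative error in the mean population is thus at most $12/\sqrt M$, however large the initial population and however late the time. No trajectory can produce a spike of the kind seen in ungauged calculations.

### C. Size-dependent coagulation

For a general kernel we choose a real symmetric matrix $Q$ such that $Q$ and $Q-K$ are both positive semidefinite. A large multiple of the identity will always do, and $Q=K$ is allowed if $K$ is positive semidefinite. Let $X$ and $Y$ be independent vector Wiener processes with covariances $(Q-K)t$ and $Qt$. Then $\xi=X+iY$ satisfies $d\xi\,d\xi^T=-K\,dt$, and we may take $d\eta_k=\phi_kd\xi_k$. With $a_k=\phi_k\zeta_k$, Eq. (4) reads

$$
\begin{aligned}
d\phi_k&=\Big[\tfrac12\sum_{i\circ j=k}K_{ij}\phi_i\phi_j-\phi_k\sum_jK_{kj}a_j\Big]dt+\phi_k\,d\xi_k,\\
d\ln w&=\tfrac12a^TKa\,dt-a\cdot d\xi .
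\end{aligned} \tag{13}
$$

Only $a$ appears here, and Eq. (5) remains valid when some of the $\phi_k$ vanish.

Our gauge depends on an integer $p\ge0$ and a smooth function $\epsilon(t)\ge0$:

$$
a_k=(m+p)\pi_k,\qquad \pi_k=\frac{e^{k\epsilon}r_k}{m},\qquad m=\sum_ke^{k\epsilon}r_k. \tag{14}
$$

For $p=\epsilon=0$ the prescription is simply to replace the collision partner $\phi_j$ by its modulus in the loss term of Smoluchowski's equation.

In Appendix C we show that Eq. (13) then has a unique solution without explosion. The quantity $U=|w|\,m^pe^m$ has no noise term, and on every trajectory it obeys

$$
\frac{d\ln U}{dt}\le(m+p)\Big[\sum_k\pi_k\big(\tfrac12Q_{kk}+k\dot\epsilon\big)-\frac p2\,\pi^TK\pi\Big]. \tag{15}
$$

The noise contributes only through the diagonal elements $Q_{kk}$, and this contribution can be offset by either $\epsilon$ or $p$.

We begin with $p=0$. Choose $q>0$ such that $Q_{kk}\le qk$ for all $k$, and take $\epsilon=q(T-t)/2$. Then $U$ cannot increase. Since $\|v\|\le U$, we have the following result. *For every kernel the representation is exact on $[0,T]$, and with probability one*

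$$
\|v(t)\|\le\exp\Big[\sum_k\lambda_k\big(e^{qkT/2}-1\big)\Big]. \tag{16}
$$

To confirm exactness, note that the sum in Eq. (8) is at most $U(0)(1+\sum_kr_k)\exp(-\epsilon\sum_kr_k)$. This is bounded on $[0,T']$ for any $T'<T$, and the endpoint follows by continuity and bounded convergence. The same argument bounds the estimates of the mean populations, since $\sum_k|\Omega\phi_k|\le U(0)/(e\epsilon)$.

An important example is the Brownian kernel

$$
K_{ij}=\kappa_B\left[2+(i/j)^{1/3}+(j/i)^{1/3}\right]. \tag{17}
$$

Writing $u_k^\pm=k^{1/3}\pm k^{-1/3}$, we may take $Q_{ij}=\kappa_B(2+\frac12u_i^+u_j^+)$, for which $Q_{ij}-K_{ij}=\frac12\kappa_Bu_i^-u_j^-$. Three real noises therefore suffice for any $d$, and $Q_{kk}\le4\kappa_Bk=K_{11}k$.

For an initial population of monomers, let $T=xt_h$, where $t_h=2/(K_{11}\lambda)$ is the usual coagulation half-life. Equation (16) gives

$$
\|v(t)\|\le\exp\left[\lambda\left(e^{x/\lambda}-1\right)\right]\le e^{2x}\qquad(x\le\lambda). \tag{18}
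$$

The number of trajectories needed to estimate any probability to a given absolute accuracy, over $x$ half-lives, is bounded independently of both $\lambda$ and $d$.

### D. Behaviour as $t\to\infty$

The bound (16) deteriorates as $T$ increases, but the parameter $p$ allows us to treat all times at once. Suppose that $0<K_-\le K_{ij}\le K_+$. Set $\epsilon=0$ and choose

$$
p\ge1+\max_kQ_{kk}/K_- . \tag{19}
$$

The square bracket in Eq. (15) is then at most $-K_-/2$. Moreover, $U$ is now the $p$th factorial moment of $|v|$. Hence *on every trajectory and at all times*

$$
\sum_nN(N-1)\cdots(N-p+1)\,|v(n,t)|\le\lambda^pe^{-\gamma t},\qquad\gamma=\tfrac12pK_- . \tag{20}
$$

By the criterion of Section II C, $\langle v(n,t)\rangle=P(n,t)$ for all states with $N\ge p$.

The remaining states contain fewer than $p$ particles and are easily simulated directly. Let $|F|\le1$. Let $\Lambda(n)$ be the total merger rate in state $n$, and $F_n(t)$ the expected value of $F$ a time $t$ after a merger out of that state. Separating histories according to the time at which $N$ falls below $p$, we have

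$$
\overline F(t)=F_<(t)+\Big\langle\sum_{N\ge p}F(n)v(n,t)\Big\rangle+\int_0^t\Big\langle\sum_{N=p}v(n,t')\Lambda(n)F_n(t-t')\Big\rangle dt', \tag{21}
$$

where $F_<$ is the contribution from initial states with $N<p$.

The first term is sampled directly and is bounded by one. The second is bounded by $\lambda^p/p!$, using Eq. (20). The third is sampled as follows.

1. Draw $t'$ with density $\gamma e^{-\gamma t'}$, and return zero if $t'>t$.
2. Draw $p$ sizes independently from $\pi(t')$. This selects a state $n$ with $N=p$, with probability proportional to $|v(n,t')|$.
3. Merge one pair, chosen in proportion to its rate, and continue by direct simulation [3] until time $t$.
4. Multiply the final value of $F$ by $\Lambda(n)\,e^{\gamma t'}\gamma^{-1}\,[U(t')/p!]\,v(n,t')/|v(n,t')|$.

Since $\Lambda\le K_+p(p-1)/2$, the outcome has modulus at most $(p-1)(K_+/K_-)\lambda^p/p!$. Adding the three terms, *we obtain an unbiased estimator of $\overline F(t)$ whose modulus never exceeds*

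$$
1+\frac{K_+}{K_-}\,\frac{\lambda^p}{(p-1)!}, \tag{22}
$$

*whatever the value of $t$.* Each direct simulation involves at most $p-1$ mergers.

The exponent $p$ does not depend on $\lambda$. For positive semidefinite kernels with fixed $K_+/K_-$, it does not depend on $d$ either. For example, $K_{ij}=\kappa[1+2ij/(i^2+j^2)]$ is positive semidefinite because $\operatorname{sech}(\ln i-\ln j)$ is, and $p=3$ suffices for every $d$.

### E. Fragmentation and sources

We return to the general scheme of Section II A. We assume only that the species have masses $\mu_k\ge1$ whose total is not increased by any reaction that has reactants. This allows coagulation, binary fragmentation, annihilation, exchange, hopping between cells and injection.

Let $C_0$, $C_1$ and $C_2$ be the sums of the $c_\alpha$ over reactions with zero, one and two reactants. For any $V>0$ and $T>0$ we choose

$$
\zeta_k=\frac{s_k^2\phi_k^*}{1+s_kr_k},\qquad s_k=e^{\mu_k\epsilon},\qquad\epsilon=\frac1V+3C_2(T-t), \tag{23}
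$$

together with the noise specified in Appendix D. We prove there that *the representation is exact on $[0,T]$, and with probability one*

$$
\|v(t)\|\le e^{\Gamma}\prod_k\frac{1+V}{1+\lambda_k}, \tag{24}
$$

*where, writing $\epsilon_0=\epsilon(0)$ and $\mu_*=\max_k\mu_k$,*

$$
\Gamma=\sum_k\left[\lambda_k\left(e^{\mu_k\epsilon_0}-1\right)+\mu_k\epsilon_0\right]+T\left[C_0\left(e^{2\mu_*\epsilon_0}-1\right)+\tfrac32C_1\right]. \tag{25}
$$

The natural choice for $V$ is the volume. For a fixed scheme, $C_0$ and $\lambda_k$ are then $O(V)$, $C_1$ is $O(1)$ and $C_2$ is $O(1/V)$, so $\Gamma$ stays bounded as $V\to\infty$ at fixed $T$. The bound (24) grows at worst as $V^d$, and it is bounded in $V$ if all species have positive initial concentrations. It applies in particular to the probability of an empty system under source enhanced coagulation, which was poorly sampled in Ref. [7].

The mass assumption can be dropped at the price of a finite horizon. Take every $\mu_k=1$, and let $C_b$ be the sum of the $c_\alpha$ over reactions with one reactant and two products. Equations (24) and (25) then hold, and the representation is exact, if $\epsilon$ solves

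$$
\dot\epsilon=-3C_2-C_b\left(e^\epsilon-1\right),\qquad\epsilon(T)=1/V, \tag{26}
$$

on $[0,T]$. This covers every binary scheme in the class considered by Drummond [6]. With the above scaling and $C_b>0$, the solution exists for $T$ up to $C_b^{-1}\ln V+O(1)$.

### F. Remarks

The replacement $a=r$ that underlies Eq. (14) is optimal in a local sense. For pure coagulation the noise in $v(n)$ is $v(n)(n-a)\cdot d\xi$. At a point where no $\phi_k$ vanishes, its Ito contribution to the growth of $\|v\|$ is

$$
\tfrac12\sum_n|v(n)|\left(\mathrm{Im}[(n-a)\cdot d\xi]\right)^2=\tfrac12\|v\|\Big[\sum_kr_kQ_{kk}\,dt+\left(\mathrm{Im}[(r-a)\cdot d\xi]\right)^2\Big]. \tag{27}
$$

Here we have used the fact that $|v|/\|v\|$ is a Poisson distribution with means $r_k$. Equation (27) holds for any noise with $d\xi\,d\xi^T=-K\,dt$, if $Q\,dt$ denotes the covariance of its imaginary part. The other drift terms in $d\|v\|$ do not depend on the gauge. The choice $a=r$ therefore minimises the instantaneous growth of the norm while also removing its noise term. The parameters $\epsilon$ and $p$ serve to control the growth that remains.

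## IV. DISCUSSION

We have shown that the gauged Poisson representation can be made exact, with a deterministic bound on the contribution of each trajectory. For the model of Burnett and Ford, an exponentially growing error is replaced by a relative error that is uniform in time and initial population. The size-dependent problem that they proposed is covered for every kernel, as are schemes with fragmentation and injection. In each case the gauge is explicit and requires no numerical tuning.

The results have limits. They concern the SDEs in continuous time. We have not analysed the discretisation error or performed simulations, and we make no claim about running times relative to Monte Carlo methods. Equation (18) does show that the number of trajectories need not grow with the size of the system, whereas the number of events in a direct simulation does. For kernels such as Eq. (17), whose largest element grows with $d$, the exponent in Eq. (22) also grows with $d$. A bound for such kernels that is polynomial in both $\lambda$ and $d$ over the whole of the coagulation remains to be found.

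## APPENDIX A: PROOF OF THE CRITERION FOR EXACTNESS

Each $(Lv)(n)$ is a finite combination of components of $v$, and is bounded under Eq. (8). The local martingale $v(n,t)-\int_0^t(Lv)(n)\,dt'$ is therefore bounded on $[0,T]$, and so is a martingale. If $\phi$ can escape to infinity, we stop it when $|\phi|$ first reaches a large value and let that value tend to infinity. On escaping trajectories the stopped value of $v$ tends to zero, and bounded convergence applies. In either case $\langle v\rangle$ solves the master equations, with the same initial condition as $P$ and with $\sum_n(1+N)|\langle v(n)\rangle|\le C$.

The true solution also has a bounded first moment on $[0,T]$, since reactions that increase $N$ have at most one reactant. Let $\delta=\langle v\rangle-P$ and

$$
e_J=\int_0^T\sum_{N=J}|\delta(n,t)|\,dt,\qquad\text{so that}\qquad\sum_JJe_J<\infty. \tag{A1}
$$

The off-diagonal elements of $L$ are nonnegative, so $d|\delta(n)|/dt\le(L|\delta|)(n)$ almost everywhere. We sum this over the finite set $N\le J$. Transitions within the set cancel, and those leaving it contribute negatively. Those entering it come from $N=J+1$ or $J+2$, at rates $O(J^2)$. Hence

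$$
\sum_{N\le J}|\delta(n,t)|\le C'J^2(e_{J+1}+e_{J+2}). \tag{A2}
$$

By Eq. (A1) the right hand side tends to zero along a subsequence, and so $\delta=0$.

For pure coagulation no transition leads from $N<p$ to $N\ge p$. The same argument can therefore be restricted to the latter states.

## APPENDIX B: SIZE-INDEPENDENT COAGULATION

We set $\kappa=1$ and $\rho=\ln r$. Equations (4) and (9) give

$$
d\ln\phi=(\phi-2a+1)\,dt+i\sqrt2\,dW,\qquad d\ln w=a^2dt-i\sqrt2\,a\,dW. \tag{B1}
$$

We first derive Eq. (10). For $R=1$ we have $\dot r=-r^2$, so $r=\lambda/(1+\lambda t)$. The variable $Z=\Omega\phi$ obeys

$$
dZ=Z\left[-\phi\,dt+\tfrac{i}{\sqrt2}(\phi-r+1)\,dW\right]. \tag{B2}
$$

The coefficients in the bracket are bounded, so all moments of $Z$ are finite. Using $|\phi-r+1|^2\ge1+2(\mathrm{Re}\,\phi-r)$, we find

$$
\frac{d\langle|Z|^2\rangle}{dt}=\left\langle|Z|^2\left(\tfrac12|\phi-r+1|^2-2\,\mathrm{Re}\,\phi\right)\right\rangle\ge\left(\tfrac12-2r\right)\langle|Z|^2\rangle, \tag{B3}
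$$

which integrates to Eq. (10). Similarly, $d\langle Z^2\rangle/dt=-\frac12\langle Z^2\rangle+O(r)\langle|Z|^2\rangle$. Since $r\to0$, the ratio $\langle Z^2\rangle/\langle|Z|^2\rangle$ tends to zero, and so $\langle(\mathrm{Re}\,Z)^2\rangle\sim\frac12\langle|Z|^2\rangle$.

We now turn to the gauge (11). With $c=\cos\theta$, it has the form $a=S_\rho-iS_\theta$, where subscripts denote derivatives of

$$
S=\tfrac14r(1+c)^2+\rho. \tag{B4}
$$

Equation (B1) becomes

$$
\begin{aligned}
d\rho&=(rc-2S_\rho+1)\,dt=-\left[1+r\left(1-\tfrac12\sin^2\theta\right)\right]dt,\\
d\theta&=(r\sin\theta+2S_\theta)\,dt+\sqrt2\,dW,\\
d\ln|w|&=(S_\rho^2-S_\theta^2)\,dt-\sqrt2\,S_\theta\,dW.
\end{aligned} \tag{B5}
$$

The first line keeps $r$ between positive bounds on finite time intervals, so a unique solution exists for all time. It also gives $\dot r\le-r-r^2/2$, and hence

$$
r\le\frac{\lambda e^{-t}}{1+\frac12\lambda(1-e^{-t})}\le\frac2{e^t-1}. \tag{B6}
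$$

The noise cancels in $\ln|w|+S$. Inserting $S_\rho=1+\frac14r(1+c)^2$, $S_\theta=-\frac12r(1+c)\sin\theta$ and $S_{\theta\theta}=-\frac12r(2c^2+c-1)$, we obtain

$$
\begin{aligned}
\frac{d}{dt}(\ln|w|+S)&=S_\theta^2-S_\rho^2+r(cS_\rho+S_\theta\sin\theta)+S_\rho+S_{\theta\theta}\\
&=\left(\tfrac54\sin^2\theta-1\right)r-\tfrac5{16}r^2\sin^4\theta .
\end{aligned} \tag{B7}
$$

We subtract $\dot\rho$ and use $\ln|\Omega|=\ln|w|+rc$. With $b=r\sin^2\theta$, the result is

$$
\frac d{dt}\left[\ln|\Omega|+\tfrac14r(1-c)^2\right]=1+\tfrac34b-\tfrac5{16}b^2\le1+\min\left(\tfrac9{20},\tfrac34r\right). \tag{B8}
$$

The bracket on the left vanishes at $t=0$. By Eq. (B6),

$$
\int_0^\infty\min\left(\tfrac9{20},\tfrac34r\right)dt\le\tfrac9{20}\ln\tfrac{13}3+\tfrac32\ln\tfrac{13}{10}<1.06<\ln3. \tag{B9}
$$

Thus $|\Omega|\le3e^t$. Together with Eq. (B6), this gives the first inequality in Eq. (12). It also verifies Eq. (8), since the sum there is at most $(1+r)e^{2r}|\Omega|$.

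It remains to bound $\overline N$ from below. Start the physical process from $N_0\ge1$ particles. Mergers occur at the rate $N(N-1)$, so

$$
\frac{d}{dt}\overline{1/N}=\Pr(N\ge2)\le2\left(1-\overline{1/N}\right). \tag{B10}
$$

Writing $\tau=1-e^{-2t}$, this gives $\overline{1/N}\le[1+(N_0-1)\tau]/N_0$. Jensen's inequality then yields $\overline N\ge N_0/[1+(N_0-1)\tau]$. We average over a Poisson distribution of $N_0$ and use Jensen's inequality again:

$$
\overline N\ge\lambda\sum_{j\ge0}\frac{e^{-\lambda}\lambda^j}{j!}\frac1{1+j\tau}\ge\frac{\lambda}{1+\lambda\tau}\ge\frac{\lambda}{1+2\lambda(1-e^{-t})}. \tag{B11}
$$

The second inequality in Eq. (12) follows.

## APPENDIX C: SIZE-DEPENDENT COAGULATION

The coefficients of Eq. (13) are locally Lipschitz for $\phi\ne0$. A unique solution therefore exists until $m$ reaches zero or infinity.

Individual components of $\phi$ may vanish, so some care is needed in differentiating $r_k$. Let $g_k$ be the gain term in Eq. (13), and write $\phi_k=E_k\chi_k$, where

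$$
dE_k=E_k\left[-(Ka)_k\,dt+d\xi_k\right],\qquad E_k(0)=1,\qquad\dot\chi_k=g_k/E_k. \tag{C1}
$$

The factor $E_k$ never vanishes. The modulus $|\chi_k|$ is absolutely continuous, with derivative at most $|g_k/E_k|$ in magnitude. Applying Ito's lemma to $|E_k|$, and recalling that $a$ is real, gives

$$
dr_k=\left[\tilde g_k-r_k(Ka)_k+\tfrac12Q_{kk}r_k\right]dt+r_k\,dX_k,\qquad|\tilde g_k|\le\tfrac12\sum_{i\circ j=k}K_{ij}r_ir_j. \tag{C2}
$$

Define $\bar K=\pi^TK\pi$, $h=\sum_k\pi_k(\frac12Q_{kk}+k\dot\epsilon)$ and $g=\sum_ke^{k\epsilon}\tilde g_k$. Since $i\circ j\le i+j$ and $\epsilon\ge0$, we have $|g|\le\frac12m^2\bar K$. Then

$$
\begin{aligned}
dm&=\left[g-m(m+p)\bar K+mh\right]dt+m\,\pi\cdot dX,\\
d\ln|w|&=\tfrac12(m+p)^2\bar K\,dt-(m+p)\,\pi\cdot dX.
\end{aligned} \tag{C3}
$$

On a finite time interval, $\ln m$ has a bounded noise coefficient. Its drift is bounded above, and is bounded below whenever $m$ is bounded. Consequently $m$ reaches neither infinity nor zero.

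Finally,

$$
d\ln U=d\ln|w|+\left(1+\frac pm\right)dm-\frac p2\,\pi^T(Q-K)\pi\,dt. \tag{C4}
$$

The terms in $dX$ cancel, and the last term is not positive. What remains is

$$
\frac{d\ln U}{dt}\le(m+p)\left[\tfrac12(m+p)\bar K+\tfrac12m\bar K-(m+p)\bar K+h\right]=(m+p)\left[h-\tfrac12p\bar K\right], \tag{C5}
$$

which is Eq. (15).

## APPENDIX D: GENERAL BINARY SCHEMES

The matrix $D$ is a sum of contributions from each pair of products, with coefficient $\omega=c_\alpha\phi^{\nu_\alpha}$, and from each pair of reactants, with $\omega=-c_\alpha\phi^{\nu_\alpha}$. To each such pair $\{k,l\}$ we assign an independent complex Wiener process $\mathcal W=(W_1+iW_2)/\sqrt2$. We add

$$
(\omega s_l/s_k)^{1/2}\,d\mathcal W\ \text{ to }d\eta_k,\qquad(\omega s_k/s_l)^{1/2}\,d\mathcal W^*\ \text{ to }d\eta_l, \tag{D1}
$$

using the same branch of $\omega^{1/2}$, and include both terms if $k=l$. This is a rescaled form of the noise in Ref. [6], and it satisfies $d\eta\,d\eta^T=D\,dt$.

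The real covariance matrix of $d\eta$ is independent of the branch and is continuous in $(\phi,t)$. An SDE with continuous coefficients has a weak solution up to an explosion time [13]. The following argument applies to any such solution.

Let

$$
y_k=s_kr_k,\qquad x_k=\frac1{1+y_k},\qquad S=\sum_k\left[y_k-\ln(1+y_k)\right]. \tag{D2}
$$

The function $y-\ln(1+y)$, with $y=|\psi|$, is twice continuously differentiable in the complex $\psi$ plane. Its Hessian has eigenvalues $(1+y)^{-1}$ and $(1+y)^{-2}$. The gauge (23) is chosen so that the first order variation of $S$ is $\mathrm{Re}(\zeta\cdot d\phi)$. This cancels the corresponding term in Eq. (4), leaving

$$
\frac d{dt}(\ln|w|+S)=\mathrm{Re}\,H(\phi,\zeta)+I+\partial_tS, \tag{D3}
$$

where the Ito term satisfies $I\,dt\le\frac12\sum_kx_ks_k^2|d\eta_k|^2$. By Eq. (D1), each pair contributes at most $\frac12|\omega|s_ks_l(x_k+x_l)$ to $I$.

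We have $|\zeta_k|=s_k(1-x_k)$ and $\phi_k\zeta_k=y_k(1-x_k)\ge0$. The contribution of one reaction to $\mathrm{Re}\,H$ is therefore at most

$$
c_\alpha r^{\nu_\alpha}\left[s^{\nu'_\alpha}(1-x)^{\nu'_\alpha}-s^{\nu_\alpha}(1-x)^{\nu_\alpha}\right]. \tag{D4}
$$

For a pair of products we use

$$
(1-x_k)(1-x_l)+\tfrac12(x_k+x_l)\le1, \tag{D5}
$$

so that their contribution to $I$ is absorbed entirely by the first term of Eq. (D4). For the reactants we use $(1-x)^{\nu}\ge1-\nu\cdot x$. This gives

$$
\mathrm{Re}\,H+I\le\sum_\alpha c_\alpha\left[r^{\nu_\alpha}\left(s^{\nu'_\alpha}-s^{\nu_\alpha}\right)+\tfrac32\,y^{\nu_\alpha}\,\nu_\alpha\cdot x\right]. \tag{D6}
$$

By the mass assumption, the first term in the bracket can be positive only for injection. Since $y_kx_k\le1$, the second term is at most $\frac32$ for one reactant, and at most $\frac32(y_i+y_j)$ for two reactants $i$ and $j$. Thus

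$$
\mathrm{Re}\,H+I\le C_0\left(e^{2\mu_*\epsilon_0}-1\right)+\tfrac32C_1+3C_2\sum_k\mu_ky_k. \tag{D7}
$$

On the other hand,

$$
\partial_tS=-|\dot\epsilon|\sum_k\mu_ky_k(1-x_k)\le-|\dot\epsilon|\sum_k\mu_k(y_k-1). \tag{D8}
$$

With $|\dot\epsilon|=3C_2$, the terms in $y_k$ cancel between Eqs. (D7) and (D8). If the mass assumption is dropped and every $\mu_k=1$, Eq. (D7) acquires the extra term $C_b(e^\epsilon-1)\sum_ky_k$. This is cancelled in the same way by the choice (26).

Initially, $\ln|w|+S\le\sum_k[\lambda_k(e^{\mu_k\epsilon_0}-1)-\ln(1+\lambda_k)]$. Integrating Eq. (D3) therefore gives

$$
|w|e^S\le e^\Gamma\prod_k(1+\lambda_k)^{-1}. \tag{D9}
$$

Since $s_k\ge e^{1/V}\ge1+1/V$, we have $y_k-r_k\ge y_k/(1+V)$. Equation (7) then yields

$$
\|v\|\le e^\Gamma\prod_k\frac{(1+y_k)\,e^{-y_k/(1+V)}}{1+\lambda_k}. \tag{D10}
$$

Each numerator is at most $1+V$, which proves Eq. (24). The right hand side of Eq. (D10) remains bounded when multiplied by $1+\sum_kr_k$, and the product tends to zero as $\phi\to\infty$. The criterion of Section II C is thus satisfied, and the representation is exact.

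## References

[1] A. H. Marcus, Technometrics **10**, 133 (1968).

[2] A. A. Lushnikov, J. Colloid Interface Sci. **65**, 276 (1978).

[3] D. T. Gillespie, J. Phys. Chem. **81**, 2340 (1977).

[4] C. W. Gardiner and S. Chaturvedi, J. Stat. Phys. **17**, 429 (1977).

[5] O. Deloubrière, L. Frachebourg, H. J. Hilhorst, and K. Kitahara, Physica A **308**, 135 (2002).

[6] P. D. Drummond, Eur. Phys. J. B **38**, 617 (2004).

[7] J. Burnett and I. J. Ford, *Coagulation kinetics beyond mean field theory using an optimised Poisson representation*, arXiv:1212.2232.

[8] K. J. Wiese, Phys. Rev. E **93**, 042117 (2016); arXiv:1501.06514.

[9] F. Benitez, C. Duclut, H. Chaté, B. Delamotte, I. Dornic, and M. A. Muñoz, Phys. Rev. Lett. **117**, 100601 (2016); arXiv:1604.06740.

[10] D. F. Anderson, D. Schnoerr, and C. Yuan, *Time-dependent product-form Poisson distributions for reaction networks with higher order complexes*, arXiv:1904.11583.

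[11] X. Cao and Z. Zhong, *Neural gauge-P representation for open quantum dynamics of interacting bosons*, arXiv:2607.17534.

[12] I. Carusotto, Y. Castin, and J. Dalibard, Phys. Rev. A **63**, 023606 (2001); arXiv:cond-mat/0003399.

[13] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. (North-Holland, Amsterdam, 1989), Chap. IV, Sec. 2.
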